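# The functional Itô formula from one quadratic inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oberhauser proved the functional Itô formula, under every continuous semimartingale law, for functionals that need not be continuous in the uniform norm. We give a short proof of the full theorem. Along a step approximation of the path, each jump of the functional lies below a quadratic polynomial in the increment, with predictable coefficients. The product rule sums these polynomials exactly. One passage to the limit then gives the formula with "≤", and replacing $F$ by $-F$ gives equality. The classical Itô formula is a consequence and is not used.

## 1. Introduction

### Previous results

Dupire [5] extended Itô's formula to functionals that depend continuously on the path in the uniform norm. Oberhauser [7, Section 4] replaced this continuity by convergence in probability along step approximations. His theorem, stated in Section 2, is the result proved here.

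The proofs compared below all discretise the path and split each increment into a time part and a space part. They treat the space part in one of two ways.

* **Expand and take limits term by term.** Oberhauser bounds the sum of the Taylor remainders using the convergence of squared increments. He splits the first-order sum into a Riemann sum, a discretisation error and a time-shift error, and treats each separately. The second-order sum needs a further argument of the same kind. The pathwise theorems of Cont and Fournié [3] and of Chiu and Cont [2], which concern other classes of functionals, rest on limit theorems for weighted quadratic sums.

* **Invoke the classical Itô formula.** Cont and Fournié [4, Theorem 4.1] apply it to a random $C^2$ function on each cell of the partition, and conclude by stochastic dominated convergence and localisation. This is the shortest earlier argument I know. It assumes continuity in a uniform metric, so it does not by itself give Oberhauser's theorem.

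Levental, Schroder and Sinha [6] also gave a simplified proof, in a modification of Dupire's setting that allows jumps. I have not been able to consult its text, so it is omitted from the table below.

### What is new

The theorem is Oberhauser's, and the discretisation is Dupire's. The contribution is the treatment of the space part. We add $\varepsilon I$ to the Hessian, which turns the Taylor expansion into an inequality with no remainder. The definition of the bracket then converts the linear and quadratic terms together into integrals whose integrands converge uniformly in probability.

| Ingredient | [7] | [3] | [4] | Here |
|---|---|---|---|---|
| Classical Itô formula for random functions | no | no | yes | no |
| Estimate of a sum of Taylor remainders | yes | yes | no | no |
| Separate limit argument for quadratic sums | yes | yes | no | no |
| Localisation and dominated convergence | no | yes | yes | no |

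The ingredients have precedents. Bouchard and Tan [1] sum a first-order tangent inequality to decompose concave functionals, without identifying the finite-variation part. Adding $\varepsilon I$ to a Hessian is standard in the theory of viscosity solutions. Identity (2) below is the computation behind the usual construction of quadratic variation [8, Section II.6]. I have not seen these combined to prove the functional Itô formula.

## 2. The theorem

Let $\Omega$ be the space of càdlàg paths $\omega:[0,\infty)\to\mathbb R^d$, with coordinate process $X$ and $\sigma$-field $\mathcal F^0=\sigma(X_s:s\ge0)$. Let $\mathcal M$ be the set of laws under which $X$ is a continuous semimartingale. For $P\in\mathcal M$, let $(\mathcal F^P_s)$ be the usual augmentation of the filtration of $X$. Write

$$
\omega_{\wedge s}=\omega(\cdot\wedge s),\qquad \omega^{s,y}=\omega_{\wedge s}+y\,1_{[s,\infty)}\quad(y\in\mathbb R^d).
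$$

For a partition $\pi=\{0=t_0<t_1<\cdots\}$ with $t_k\to\infty$, the step path $\omega^\pi$ equals $\omega(t_k)$ on $[t_k,t_{k+1})$.

**Derivatives.** A functional $F:[0,\infty)\times\Omega\to\mathbb R$ is *causal* if $F_s(\omega)=F_s(\omega_{\wedge s})$ for all $s,\omega$.

It has a *time derivative* if, for all $s,\omega$, the map $h\mapsto F_{s+h}(\omega_{\wedge s})$ is continuous on $[0,\infty)$ and has a right derivative $\partial_0F_s(\omega)$ at $0$, and if $s\mapsto\partial_0F_s(\omega)$ is Riemann integrable on bounded intervals.

Its *space derivatives* $\nabla F_s(\omega)$ and $\nabla^2F_s(\omega)$ are the gradient and Hessian of $y\mapsto F_s(\omega^{s,y})$ at $0$.

**Regularity.** Write $G_{s-}(\omega)=\lim_{u\uparrow s}G_u(\omega)$, and "ucp" for uniformly on compact time intervals in probability. A causal functional $G$ is *regular* if the following hold for every $P\in\mathcal M$ and every sequence of partitions $\pi_n$ with mesh tending to $0$:

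* $G(X)$ is adapted, and is a.s. càdlàg or a.s. càglàd;
* each $G(X^{\pi_n})$ is measurable and adapted, and a.s. has left limits;
* $G_-(X^{\pi_n})\to G_-(X)$ ucp.

**The class $C^{1,2}$.** A causal functional $F$ belongs to $C^{1,2}$ if:

1. It has a time derivative and two space derivatives.
2. The functionals $F,\partial_0F,\nabla F,\nabla^2F$ are regular, and $F(X)$ is a.s. continuous under every $P\in\mathcal M$.
3. For all $T,R>0$ there is a nondecreasing function $\rho=\rho_{T,R}$ with $\rho(0+)=0$ such that $G=\nabla F$ and $G=\nabla^2F$ satisfy

$$
|G_s(\omega^{s,y})-G_s(\omega)|\le\rho(|y|),\tag{S}
$$

$$
|G_{s+h}(\omega_{\wedge s})-G_s(\omega)|\le\rho\Big(h+\sup_{0<u\le T}|\omega(u)-\omega(u-)|\Big)\tag{T}
$$

whenever $s\le T$, $|y|\le R$, $0\le h\le R$ and $\sup_{[0,T]}|\omega|\le R$. Matrices carry the operator norm.

These are the hypotheses of [7]. Conditions (S) and (T) are its causal continuity in space and time, applied to constant perturbations and stated as upper bounds. The path space in [7] also contains killed paths. We omit them because they are null for every $P\in\mathcal M$ and are never produced by the operations above.

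All integrals are over $(0,t]$. We normalise $[X]_0=0$ and write $B:d[X]=\sum_{i,j}B^{ij}\,d[X^i,X^j]$.

**Theorem (Oberhauser).** *Let $F\in C^{1,2}$ and $P\in\mathcal M$. Then $F(X)$ is a continuous semimartingale, and $P$-a.s., for all $t\ge0$,*

$$
F_t(X)-F_0(X)=\int_0^t\partial_0F_s(X)\,ds+\int_0^t\nabla F_{s-}(X)\cdot dX_s+\frac12\int_0^t\nabla^2F_{s-}(X):d[X]_s.\tag{1}
$$

## 3. Preliminaries

We use the two properties by which the stochastic integral and the bracket are defined in [8, Sections II.4 and II.6].

**Continuity of the integral.** If $Z$ is a semimartingale and $H^n,H$ are adapted càglàd processes with $H^n\to H$ ucp, then $\int H^n\,dZ\to\int H\,dZ$ ucp.

**The product rule.** We have $d(X^iX^j)=X^i\,dX^j+X^j\,dX^i+d[X^i,X^j]$. For $u<v$ and $\xi=X_v-X_u$, this reads

$$
\xi^i\xi^j=\int_u^v(X^i_s-X^i_u)\,dX^j_s+\int_u^v(X^j_s-X^j_u)\,dX^i_s+\int_u^v d[X^i,X^j]_s .
$$

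Hence, for any $\mathcal F_u^P$-measurable vector $a$ and symmetric matrix $b$,

$$
a\cdot\xi+\tfrac12\,\xi\cdot b\,\xi=\int_u^v\big(a+b(X_s-X_u)\big)\cdot dX_s+\frac12\int_u^v b:d[X]_s.\tag{2}
$$

The next lemma will show that our coefficients are measurable. It is immediate for Borel functionals, but the definition of $C^{1,2}$ gives measurability only for completed $\sigma$-fields. The same fact is used without proof in [7].

**Lemma.** *Let $G$ be regular, $P\in\mathcal M$, and let $u<v$ be points of a partition $\pi$. Then $G_v\big((X^\pi)_{\wedge u}\big)$ is $\mathcal F^P_u$-measurable.*

*Proof.* Since $u\in\pi$, this variable equals $g(X_{\wedge u})$, where $g(\omega)=G_v(\omega^\pi)$. Let $Q$ be the law of $X_{\wedge u}$ under $P$. A stopped semimartingale is a semimartingale, also in its own filtration [8, Section II.2], so $Q\in\mathcal M$. By regularity under $Q$, the function $g$ agrees $Q$-a.s. with an $\mathcal F^0$-measurable function $\tilde g$. Thus $g(X_{\wedge u})$ agrees $P$-a.s. with the $\mathcal F^P_u$-measurable variable $\tilde g(X_{\wedge u})$. ∎

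## 4. Proof of the theorem

Fix $t>0$ and $\varepsilon>0$, and put

$$
L(\omega)=F_t(\omega)-F_0(\omega)-\int_0^t\partial_0F_s(\omega)\,ds .
$$

Let $X^n$ be the step approximation of $X$ along $t_k=kt/n$, $k\ge0$. Define

$$
\xi_k=X_{t_{k+1}}-X_{t_k},\qquad x_k=(X^n)_{\wedge t_k},\qquad f_k(y)=F_{t_{k+1}}\big(x_k^{\,t_{k+1},\,y}\big),
$$

$$
a_k=\nabla F_{t_{k+1}}(x_k),\qquad b_k=\nabla^2F_{t_{k+1}}(x_k)+\varepsilon I .
$$

Let $A^n$ and $B^n$ be the step processes equal to $a_k$ and $b_k$ on $(t_k,t_{k+1}]$. By the lemma, $a_k$ and $b_k$ are $\mathcal F^P_{t_k}$-measurable.

For each path take $\rho=\rho_{t,R}$ with $R=t+2\sup_{[0,t]}|X|$. This modulus does not depend on $n$. Since $X$ is a.s. continuous,

$$
\delta_n:=\frac tn+\max_{k<n}\ \sup_{t_k\le s\le t_{k+1}}|X_s-X_{t_k}|\to0\quad\text{and}\quad\rho(\delta_n)\to0\qquad\text{a.s.}
$$

**Step 1: telescoping.** For $s\in[t_k,t_{k+1})$ we have $(X^n)_{\wedge s}=x_k$. So the function $s\mapsto F_s(x_k)$, which is continuous on $[t_k,t_{k+1}]$, has value $F_s(X^n)$ and right derivative $\partial_0F_s(X^n)$ at each such $s$. By the mean value inequality for right derivatives, its increment lies between the lower and upper Darboux sums of this derivative. Therefore

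$$
f_k(0)-F_{t_k}(X^n)=\int_{t_k}^{t_{k+1}}\partial_0F_s(X^n)\,ds .
$$

Since $f_k(\xi_k)=F_{t_{k+1}}(X^n)$, summing gives

$$
L(X^n)=\sum_{k<n}\big(f_k(\xi_k)-f_k(0)\big).\tag{3}
$$

**Step 2: the quadratic inequality.** Because $(\omega^{s,y})^{s,z}=\omega^{s,y+z}$, the gradient and Hessian of $f_k$ at $y$ are $\nabla F_{t_{k+1}}$ and $\nabla^2F_{t_{k+1}}$ evaluated at $x_k^{\,t_{k+1},\,y}$. By (S), $f_k$ is $C^2$.

As soon as $\rho(\delta_n)\le\varepsilon$, (S) also gives $\nabla^2f_k\le b_k$ on the segment from $0$ to $\xi_k$, for every $k<n$. The function $f_k(y)-\frac12\,y\cdot b_ky$ is then concave on that segment, so it lies below its tangent at $0$:

$$
f_k(\xi_k)-f_k(0)\le a_k\cdot\xi_k+\tfrac12\,\xi_k\cdot b_k\xi_k .
$$

Sum over $k$, using (3) on the left and (2) on the right. Almost surely, for all sufficiently large $n$,

$$
L(X^n)\le\int_0^t\big(A^n_s+B^n_s(X_s-X^n_{s-})\big)\cdot dX_s+\frac12\int_0^tB^n_s:d[X]_s.\tag{4}
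$$

**Step 3: the limit.** Let $G$ be $\nabla F$ or $\nabla^2F$. For $k<n$ and $u\in[t_k,t_{k+1})$, condition (T) applied to $X^n$ gives

$$
|G_{t_{k+1}}(x_k)-G_u(X^n)|\le\rho(\delta_n).
$$

Letting $u\uparrow s\in(t_k,t_{k+1}]$, we obtain the same bound with $G_{s-}(X^n)$ in place of $G_u(X^n)$. Also $|X_s-X^n_{s-}|\le\delta_n$. Hence, by regularity,

$$
A^n\to\nabla F_-(X),\qquad B^n\to\nabla^2F_-(X)+\varepsilon I,\qquad B^n(X-X^n_-)\to0,
$$

uniformly on $(0,t]$ in probability. So continuity of the integral applies to the right side of (4).

On the left side, $F(X^n)$ is right-continuous by Step 1, and $F(X)$ is continuous. Moreover, a Riemann integrable function equals its left limit almost everywhere. Thus

$$
|L(X^n)-L(X)|\le\sup_{0<s\le t+1}|F_{s-}(X^n)-F_{s-}(X)|+t\sup_{0<s\le t}|\partial_0F_{s-}(X^n)-\partial_0F_{s-}(X)|,
$$

which tends to $0$ in probability by regularity.

Along a subsequence, both sides of (4) converge almost surely. Therefore

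$$
L(X)\le\int_0^t\nabla F_{s-}(X)\cdot dX_s+\frac12\int_0^t\nabla^2F_{s-}(X):d[X]_s+\frac\varepsilon2\operatorname{tr}[X]_t\qquad\text{a.s.}
$$

Letting $\varepsilon\downarrow0$ along a sequence gives "≤" in (1). Since $-F\in C^{1,2}$, the reverse inequality holds too.

Both sides of (1) are continuous in $t$, so equality at rational times gives equality at all times outside one null set. The right side is a continuous semimartingale, and hence so is $F(X)$. ∎

## 5. Remarks

**The classical formula.** If $f\in C^{1,2}([0,\infty)\times\mathbb R^d)$, then $F_s(\omega)=f(s,\omega(s))$ belongs to $C^{1,2}$, by uniform continuity of $f$ and its derivatives on compact sets. So Section 4 also proves the classical Itô formula for continuous semimartingales.

**A one-sided version.** The proof of "≤" does not need space derivatives. Keep the hypotheses on $F$ and $\partial_0F$. Let $p$ and $q$ be regular functionals satisfying (T), with values in vectors and symmetric matrices respectively. Suppose that, in the range of (S),

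$$
F_s(\omega^{s,y})-F_s(\omega)\le p_s(\omega)\cdot y+\tfrac12\,y\cdot q_s(\omega)y+\tfrac12\rho(|y|)\,|y|^2 .
$$

With $a_k=p_{t_{k+1}}(x_k)$ and $b_k=q_{t_{k+1}}(x_k)+\varepsilon I$, this gives the inequality of Step 2 directly. The rest of the argument is unchanged, so (1) holds with "≤" and with $p,q$ in place of $\nabla F,\nabla^2F$. The case $q=0$ is the analogue, for this class, of the concavity inequality in [1].
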